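# Higher-Order Echoes Lock Factorially Many Chains of Nested Localized Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointwise nonlocality can interlace localized structures into catenanes, molecules whose elements slide freely yet stay together. For parabolic systems with monotone tails and weak nonlocality, we prove that such chains exist with any number $N$ of elements and never come apart, even under small bounded noise. Two explicit sign conditions are necessary and sufficient for all well-separated chains to be confined. Echoes of every order act as barriers, so that $(N-1)!$ distinct chains coexist with bonds shorter than the nonlocal range, and longer bonds are stable too. We verify the conditions for sine-Gordon kinks.

---

In 1961, Frisch and Wasserman discussed how molecular rings may be held together by topology alone [1]. These catenanes have a counterpart among the localized structures (LSs) of dissipative systems. Javaloyes, Marconi and Giudici found that, when a field is coupled to its value at a distance $a$, each LS casts an echo, and a second LS can be caught between the first one and this echo [2]. They gave a qualitative argument for extended systems, computed the Floquet spectrum and noisy motion of a pair in a delayed laser model, and observed chains of up to six elements. Their work left open when the link holds, whether it holds indefinitely, and which chains can exist.

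In this letter we answer these questions for a class of parabolic systems. We prove, for the full field equation and for all times, that chains of any length are both locally free and globally bound, and we give a sharp criterion for this to happen. The echoes of higher order, which were neglected in [2], turn out to be barriers as well. They create bonds longer than $a$ and make the number of distinct chains grow factorially.

Shifted feedback is known to produce patterns and convective instabilities [3,4]. Echoes bind rigid molecules in lasers [5,6] and modify mode-locking [7], and asymptotic laws of pulse interaction have been derived for delay equations [8,9]. Rigorous reductions to particle dynamics exist for local equations [10–13] and for convolution kernels of fixed range [14]. They apply as long as the pulses remain well separated. We borrow from them the projection on neutral modes, and from [12] the idea of freezing the positions over finite time steps. Here the range of the coupling exceeds the separations, and we must show that the separations never collapse.

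We consider a real vector field $\Phi(x,t)$ on the line, obeying

$$\partial_t\Phi=\mathcal D\,\partial_x^2\Phi+F(\Phi,\Phi_a)+\xi,\qquad F=f(\Phi)+\varepsilon h(\Phi,\Phi_a).\tag{1}$$

Here $\Phi_a=\Phi(x-a,t)$ with $a>0$, and $\xi(x,t)$ is a bounded continuous noise. The eigenvalues of the constant matrix $\mathcal D$ have positive real parts, $f(0)=0$ and $h(\Phi,0)=0$. The functions $f$ and $h$ are smooth with bounded derivatives; polynomials may be cut off, since our solutions remain bounded. The linear coupling of [2] is $h=\Phi_a$, up to a mirror image. We set $A=f'(0)$ and $B=\partial h/\partial\Phi_a(0,0)$.

For $\varepsilon=0$ and $\xi=0$, let $\phi$ be a stationary LS, either a pulse on the zero background or a kink from $0$ to $\Theta$. For a kink, $f$ and $h$ are taken $\Theta$-periodic in each argument. In all estimates a kink is then measured from its limit on the same side of its center, which leaves $F$ unchanged. We make three assumptions.

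(i) The LS is stable. The spectrum of $L=\mathcal D\partial_x^2+f'(\phi)$ lies in the open left half-plane, apart from an algebraically simple zero eigenvalue. The adjoint neutral mode $\psi$ is normalized by $\langle\psi,\phi'\rangle=\int\psi\cdot\phi'\,dx=1$.

(ii) The tails are monotone, and no oscillating perturbation reaches farther than they do. Precisely, in a suitable unit of length, the only roots of $\det(\mathcal D\kappa^2+A)$ with $|\mathrm{Re}\,\kappa|\le1$ are simple roots $\kappa=\pm1$. Moreover, the eigenvalues of $\mathcal D\kappa^2+A$ have negative real parts when $|\mathrm{Re}\,\kappa|<1$. Let $v$ and $v^\dagger$ be the right and left null vectors of $\mathcal D+A$, with $v^\dagger\cdot\mathcal Dv=1$. Then $\phi\simeq c_\pm v\,e^{-|x|}$ as $x\to\pm\infty$, while $\psi$ and $\psi'$ are $O(e^{-|x|})$.

(iii) The coefficients

$$K=\mp c_\pm\int\psi\cdot[f'(\phi)-A]\,v\,e^{\mp x}dx,\qquad \beta=\frac{\varepsilon}{2}\,v^\dagger\cdot Bv\tag{2}$$

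are nonzero, and both choices of sign give the same $K$. The latter is automatic for a mirror-symmetric LS. As we shall see, $K>0$ means that two LSs repel, and $\beta>0$ means that an echo has the same tail sign as its source.

Each LS is followed by a train of echoes, defined by $\phi_0=\phi$ and

$$\mathcal D\phi_n''+F(\phi_n,\phi_{n-1})=0,\qquad n\ge1.\tag{3}$$

By (ii), the Green function of $-(\mathcal D\partial_x^2+A)$ is $G=\frac12v(v^\dagger)^{T}e^{-|x|}$ plus terms that decay faster. Equation (3) reads

$$\phi_n=G*[f(\phi_n)-A\phi_n+\varepsilon h(\phi_n,\phi_{n-1})].$$

For fixed $\mu\in(\frac12,1)$ and small $\varepsilon$, this is a contraction on a small ball in the norm $\sup e^{\mu|x|}|\phi_n|$. Since $|h|\le C|\phi_{n-1}|$, we obtain $|\phi_n|+|\phi_n'|\le C(C|\varepsilon|)^ne^{-\mu|x|}$. The bracket equals $\varepsilon B\phi_{n-1}+O(e^{-2\mu|x|})$, and the convolution of $|x|^{n-1}e^{-|x|}$ with $e^{-|x|}$ behaves as $|x|^ne^{-|x|}/n$. By induction,

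$$\phi_n\simeq c_\pm v\,\frac{(\beta|x|)^n}{n!}\,e^{-|x|},\qquad x\to\pm\infty.\tag{4}$$

A chain with positions $x_1<\dots<x_N$ is the superposition

$$U=\sum_{j=1}^NU_j,\qquad U_j=\sum_{n\ge0}\phi_n(x-x_j-na).$$

We call the points $x_j+na$ *sites*, and denote by $\Delta$ the smallest distance between two sites. Our main result is the following.

*Let $N\ge2$, $\theta=(2N)^{-N}$ and $0<|\varepsilon|<\varepsilon_0$, where $\varepsilon_0>0$ depends on the system and on $N$. Suppose that $K>0$ and $\beta>0$. For each integer $M\ge1$ there are positive constants $R_*,\delta_*,\gamma,C$, independent of $a$, with the following property. Take any positions with $x_{j+1}-x_j<Ma$ and $\Delta\ge R\ge R_*$, any uniformly continuous initial field with $\sup|\Phi-U|\le\delta\le\delta_*$, and any noise with $|\xi|\le e^{-R}$. Then there are positions $x_j(t)$, starting within $C\delta$ of the given ones, such that for all $t\ge0$*

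$$\sup_x|\Phi-U|+\max_j|\dot x_j|\le C\left(\delta e^{-\gamma t}+e^{-\theta R/2}\right),\qquad \Delta(t)\ge\theta R.\tag{5}$$

*Conversely, if $K<0$ or $\beta<0$, the property fails already for unperturbed, noiseless pairs with $x_2-x_1<a$.*

The first bound expresses local independence. Taking $R$ proportional to $a$, an element can be displaced by a distance of order $a$, and the displacement persists for a time exponentially long in $a$. The second bound expresses the link: no LS ever crosses another LS or an echo. Taking instead $R=R_*$ shows that the tolerated noise does not shrink as $a$ grows.

These conditions can be checked in a model of photonic interest. Garbin *et al.* formally reduced an injected laser with a long delayed feedback to the overdamped sine-Gordon equation [15]. Following the correspondence between delay and space used in [2], we model a weak second feedback by

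$$\partial_t\Phi=\partial_x^2\Phi-\sin\Phi+\varepsilon\sin(\Phi_a-\Phi).\tag{6}$$

Rescaling $x$ by $\sqrt{1+\varepsilon}$ and $t$ by $1+\varepsilon$ gives Eq. (1) with $f=-\sin\Phi$, $h=\sin(\Phi_a-\Phi)+\sin\Phi$ and coupling $\varepsilon/(1+\varepsilon)$. The kink $\phi=4\arctan e^x$ has $c_\pm=\mp4$ and $\psi=\frac14\,\mathrm{sech}\,x$. The operator $L=\partial_x^2-1+2\,\mathrm{sech}^2x$ has spectrum $\{0\}\cup(-\infty,-1]$, and $\mathrm{Re}(\kappa^2-1)<0$ for $|\mathrm{Re}\,\kappa|<1$. Finally,

$$K=2\int\mathrm{sech}^3x\;e^{-x}dx=4,\qquad\beta=\frac{\varepsilon}{2(1+\varepsilon)}.$$

All assumptions hold, so Eq. (6) confines chains for weak in-phase feedback, $\varepsilon>0$, and fails to do so for weak antiphase feedback.

We now turn to the proof. The difficulty is that an echo pushes an LS without pushing its own source back. Two echoes might therefore close in on the LSs caged between them. We exclude this by giving each cage a smaller safety margin than the cages on its left.

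Reading the sites from left to right, call a *block* a maximal run of LSs with no echo between them. Number the blocks $b=1,2,\dots$, and let $\zeta_1<\dots<\zeta_m$ be the positions in block $b$. For $b\ge2$, let $\zeta_0$ and $\zeta_{m+1}$ be the two echoes that enclose the block, and put $y_b=\zeta_0$. For $b=1$, put $y_1=x_1$ and continue the positions periodically by $\zeta_{k+m}=\zeta_k+a$, so that $\zeta_{m+1}$ is the first echo of $x_1$. The echoes of $x_1$ recur with period $a$, hence $\zeta_{m+1}\le y_b+a$ in all cases. In particular, the walls of a block $b\ge2$ are echoes of LSs in earlier blocks.

We introduce the margins

$$R_b=\frac{R}{(2N)^b},\qquad \ell=R_N=\theta R,\qquad\sigma=\frac{\ell}{8N},\qquad r_b(s)=sR_b+s^2\sigma,$$

and the rates $\nu=1-\sigma/R$ and $\mu=(1+\nu)/2$, which depend only on $N$. Let $\Omega$ be the set of configurations that keep the initial order of the sites and satisfy, in every block,

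$$\zeta_l-\zeta_k\ge r_b(l-k).\tag{7}$$

Here $0\le k<l\le m+1$ if $b\ge2$, and $0<l-k\le m$ if $b=1$. Initially each inequality holds with at least $R/2$ to spare.

In $\Omega$, an LS of block $b$ is at least $R_b$ away from every other site. For $i<j$, the distance between a site of $x_i$ and a site of $x_j$ is at least the distance from $x_j$ to the nearest site of $x_i$. Since also $a\ge R$, we have:

(S) Two sites generated by LSs of blocks $1,\dots,b$ are at least $R_b$ apart. In particular, any two sites are at least $\ell$ apart.

The full width of cage $b$ is thus at least $R_{b-1}>r_b(N)$, where $R_0=R$. So an inequality (7) that spans a whole cage is never an equality.

We first control the field for as long as the positions stay in $\Omega$. Until Eq. (14), the signs of $K$ and $\beta$ play no role, and the constants depend only on the system and on $N$. We use the standard fact that a sectorial operator generates a semigroup whose decay is determined by its spectrum [16], applied in spaces with exponential weights [17]. With the weights $e^{\pm\mu x}$, assumption (ii) keeps the essential spectrum of $L$ strictly in the left half-plane. It also keeps all spatial exponents out of the strip $|\mathrm{Re}\,\kappa|<1$ for eigenvalues with nonnegative real part, so these eigenvalues remain those of (i). Splitting a function $u(y)$ at $y=x$, and using one weight on each side, gives

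$$|e^{tL}u|(x)\le C_1\sup_ye^{-\mu|x-y|}|u(y)|,\tag{8}$$

with an additional factor $e^{-\gamma_1t}$, $\gamma_1>0$, when $\langle\psi,u\rangle=0$. We fix $T$ by $C_1e^{-\gamma_1T}=1/4$, taking $C_1\ge1$, and set $\gamma=T^{-1}\ln\frac32$.

The forces in different blocks have exponentially different sizes, so a uniform error bound would hide the weaker ones. We therefore measure errors against the weight

$$\rho(x,t)=\eta(t)+\sum_be^{-\nu R_b}\min\{1,e^{\nu(x-y_b)}\},\qquad\eta=\delta e^{-\gamma t}+e^{-R}.$$

It is nondecreasing in $x$, with $|\partial_x\rho|\le\nu\rho$ and $\rho\le S\equiv\eta+Ne^{-\nu\ell}$. An LS of block $b$ satisfies $y_b\le x_j\le y_b+a-R_b$, and $y_{b'}\ge x_j+R_b$ for $b'>b$. Term by term, this gives

$$e^{-\nu R_b}\le\rho(x_j)\le\eta+Ne^{-\nu R_b},\qquad\rho(x_j-a)\le NE_b,\tag{9}$$

where $E_b=\eta+e^{-\nu(R_b+\ell)}$. Since $\mu>\nu$, we also have

$$\int e^{-\mu|x-z|}\rho\,dx\le C\rho(z),\qquad\int e^{-\mu|x-z|-\mu|x-z'|}dx\le Ce^{-\nu|z-z'|}.$$

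By (S), sums of such terms over sites are bounded by a constant times their largest term.

To a site $z_p$ of order $n$ we attach the pair $Z_p=(\phi_n,\phi_{n-1})(x-z_p)$, with $\phi_{-1}=0$. Then $(U,U_a)=\sum_pZ_p$, and by Eq. (3) the superposition leaves the residual

$$Q=\mathcal DU''+F(U,U_a)=F\Big(\sum_pZ_p\Big)-\sum_pF(Z_p).$$

Hence $|Q|\le C\sum_{p\ne q}|Z_p||Z_q|\le Ce^{-\mu|x-z|-\mu|x-z'|}$, where $z<z'$ are the two sites nearest to $x$. These sites are adjacent. Let $b$ be the last block with $y_b\le z$. The LSs of later blocks lie beyond $z'$, so (S) gives $z'-z\ge R_b$. The bound on $Q$ is therefore at most a constant times the term $b$ of the weight, and

$$|Q|\le C\rho.\tag{10}$$

We write $\Phi=U+w$ and fix the positions by $\langle\psi_j,w\rangle=0$, with $\psi_j=\psi(x-x_j)$. The implicit function theorem allows this while $w$ is small, because the matrix $\langle\psi_j,U_i'\rangle$ is close to the identity. With $F_1,F_2$ the partial derivatives of $F$ at $(U,U_a)$,

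$$\partial_tw=\mathcal Dw''+F_1w+F_2w_a+Q+\xi+\sum_i\dot x_iU_i'+O(|w|^2+|w_a|^2).\tag{11}$$

Differentiating the orthogonality condition and using $L^\dagger\psi=0$ yields

$$\begin{aligned}\dot x_j+\langle\psi_j,Q\rangle={}&-\big\langle\psi_j,\ \xi+F_2w_a+[F_1-f'(\phi(x-x_j))]w+O(|w|^2+|w_a|^2)\big\rangle\\&+\dot x_j\langle\psi_j',w\rangle-\sum_i\dot x_i\big(\langle\psi_j,U_i'\rangle-\delta_{ij}\big).\end{aligned}$$

Let $W=\sup_x|w|/\rho$ and $V=\max_i|\dot x_i|/\rho(x_i)$. We have $|F_2|\le C|\varepsilon|$, and $|w_a|\le W\rho$ because $\rho$ is nondecreasing. The square bracket is bounded by $C\sum|Z_q|$, summed over the sites other than $x_j$. Its overlap with $\psi_j$, like each coefficient in the last sum, is thus $O(e^{-\nu R_b})$. With Eq. (9),

$$|\dot x_j+\langle\psi_j,Q\rangle|\le C\eta+C|\varepsilon|W\rho(x_j-a)+C(1+W)(W+V)\,S\rho(x_j).\tag{12}$$

Suppose provisionally that $W\le W_1$, with a constant $W_1$ fixed below. Take $\varepsilon_0$, $\delta_*$ and $1/R_*$ so small that $(|\varepsilon|+S)(1+W_1)^2(1+T)$ and $W_1e^{-(\mu-\nu)\ell/3}$ are sufficiently small. Equations (10) and (12) then give $V\le C$, with $C$ independent of $W_1$.

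To recover the bound on $W$, consider a time step $[t_0,t_0+T]$. The positions move by at most $CST$, so $\rho$ changes by at most a factor of two. Let $L_j$ be the operator $L$ centered at $x_j(t_0)$, and write Eq. (11) as $\partial_tw=L_jw+H_j$. The echoes have size $O(\varepsilon)$, so

$$|F_1-f'(\phi(x-x_j(t_0)))|\le C\Big(|\varepsilon|+ST+\sum_{i\ne j}e^{-\mu|x-x_i|}\Big).$$

Moreover $|\dot x_iU_i'|\le C\rho(x_i)\min\{1,e^{\mu(x-x_i)}\}\le C\rho(x)$. Altogether,

$$|H_j|\le C\rho\,\Big(1+W_1\sum_{i\ne j}e^{-\mu|x-x_i|}\Big).$$

We apply Duhamel's formula and Eq. (8) at the points $x$ whose nearest LS at time $t_0$ is $x_j$. There $|x-x_i|\ge\ell/3$ for $i\ne j$, and the last sum contributes only the small relative amount $CW_1e^{-(\mu-\nu)\ell/3}$. The datum $w(t_0)$ is orthogonal to $\psi_j$. Collecting all $j$,

$$W(t)\le2C_1e^{-\gamma_1(t-t_0)}W(t_0)+C_2T,\tag{13}$$

with $C_2$ independent of $W_1$. Choose a constant $W_0\ge2C_2T$ that bounds $W(0)$, and set $W_1=2C_1W_0+C_2T+1$. By Eq. (13), $W\le W_0$ at all multiples of $T$, and $W\le W_1-1$ in between. By continuity, the provisional bound is never violated. This proves the first part of Eq. (5) as long as the positions stay in $\Omega$. By Eq. (9), it also reduces Eq. (12) to

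$$\dot x_j=-\langle\psi_j,Q\rangle+O(E_b).\tag{14}$$

Next we evaluate this force, allowing the constants to depend on $\varepsilon$ and $M$. Let $Z_j$ be the pair attached to $x_j$, and let $q,q'$ run over the other sites. Taylor's formula gives

$$Q=\sum_q[F'(Z_j)-F'(0)]Z_q+O\Big(|Z_j|\Big(\sum_q|Z_q|\Big)^2+\sum_{q\ne q'}|Z_q||Z_{q'}|\Big).$$

After projection on $\psi_j$, the first remainder is $O(e^{-2\nu R_b})$. The second involves three sites spanning at least $R_b+\ell$, so it is $O(E_b)$. The same holds for the linear terms of all sites not adjacent to $x_j$.

For an adjacent site of order $n$ at distance $g$, we insert Eq. (4). The factor $\psi\cdot[F'(Z_j)-F'(0)]$ decays as $e^{-2|x-x_j|}$, so dominated convergence applies as $g\to\infty$. The component $\phi_{n-1}$ is smaller by a factor of order $1/g$, and the leading integral is the one in Eq. (2). We obtain the interaction law

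$$\dot x_j=\Gamma_{n_-}(g_-)-\Gamma_{n_+}(g_+)+O(E_b),\qquad\Gamma_n(g)=K\,\frac{(\beta g)^n}{n!}\,e^{-g}\,[1+o(1)].\tag{15}$$

Here $g_-,n_-$ and $g_+,n_+$ refer to the adjacent sites on the left and on the right, and the first term is absent for $j=1$. Only orders $n\le NM$ occur, so the $o(1)$ is uniform. When $K>0$ and $\beta>0$, every adjacent site repels.

We can now show that the chain never leaves $\Omega$. Up to the time $t_*=R/\gamma$, each LS moves by at most $C\int_0^{t_*}S\,dt=O(1)$, so no inequality (7) becomes an equality. Afterwards $\eta\le2e^{-R}$. Suppose that $\zeta_l-\zeta_k=r_b(s)$ at some later time, with $s=l-k$. This interval is not a whole cage, so $s\le N-1$. Put

$$g=r_b(s)-r_b(s-1)=R_b+(2s-1)\sigma.$$

Applying Eq. (7) to the intervals that are shorter by one gap shows that the two end gaps inside $[\zeta_k,\zeta_l]$ are at most $g$. Applying it to the intervals that are longer by one gap shows that the neighboring outer gaps in the cage are at least $g+2\sigma$.

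An inner gap therefore pushes the endpoint on which it acts outwards with a speed of at least $ce^{-g}$, where $c>0$. At least one endpoint receives this push. For $b\ge2$, one endpoint is an LS of the block. For $b=1$, the left endpoint moves with an LS of the block, whose right gap is the inner gap.

All contributions that could shorten the interval are much smaller. An outer gap contributes at most $Ce^{-\nu(g+2\sigma)}$. So does the error $E_b$, since $R_b+\ell\ge g+2\sigma$. So does the motion of a wall for $b\ge2$, since its source belongs to an earlier block and has speed at most $C(\eta+e^{-\nu R_{b-1}})$. Finally, $(1-\nu)(g+2\sigma)\le\sigma$ by the choice of $\nu$. Hence, for $R_*$ large enough,

$$\frac{d}{dt}(\zeta_l-\zeta_k)\ge ce^{-g}-Ce^{-g-\sigma}>0.\tag{16}$$

The motion points strictly inwards on every face of $\Omega$. The positions thus remain in $\Omega$ forever, and (S) gives $\Delta\ge\theta R$. This completes the proof of Eq. (5).

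For the converse, take a pair with $0<x_2-x_1<a$ and $\delta=\xi=0$. If $K<0$, let $g=x_2-x_1$. If $K>0>\beta$, let $g=x_1+a-x_2$. Start with a large $g\le a/4$, so that the other gap is at least $3g$. The derivation of Eq. (15) required only that $R$ be large, that $a\ge R$, and that the past motion lie in $\Omega$. As long as $g$ has not increased, these conditions hold if we choose $R$ such that $r_1(1)$ is the present value of $g$. The error is then $o(e^{-g})$, and the two cases give

$$\dot g\simeq-2|K|e^{-g}\qquad\text{or}\qquad\dot g\simeq-K|\beta|\,g\,e^{-g}.$$

Thus $g$ falls in finite time to a value independent of $a$, however large it was initially. This contradicts the bound on $\Delta$ in Eq. (5).

It remains to count the chains. By Eq. (5), all the integers $\lfloor(x_j-x_i)/a\rfloor$ are conserved, and they define the topology of a chain. Their level sets are the simplices known in combinatorics as alcoves [18]. Specifying them amounts to choosing the integer parts of the $N-1$ ratios $(x_{j+1}-x_j)/a$, together with the cyclic order of the $N$ positions modulo $a$. Every choice is realized with $\Delta=a/N$ by spacing the residues equally. For $a\ge NR_*$, the number of coexisting stable topologies with bonds shorter than $Ma$ is therefore exactly

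$$M^{N-1}(N-1)!\,.\tag{17}$$

The condition $\Delta\ge R_*$ covers a fraction $(1-NR_*/a)^{N-1}$ of each simplex, which tends to one for large $a$.

In [2], chains were labeled by words recording the order of the LSs (D) and of their first echoes (P). For $M=1$, these words are counted by the Catalan number $(2N-2)!/[N!(N-1)!]$, which falls below $(N-1)!$ from $N=4$ onwards. The word DDPDPDPP, for instance, contains two distinct catenanes, since the fourth LS can never cross the second echo of the first. For six elements, 42 words contain 120 chains. Moreover, the word DPDP identified independent LSs in [2]. Under our assumptions, such a pair is itself a catenane, held between two consecutive echoes by forces that weaken with their order as in Eq. (15).

In conclusion, we proved that weak pointwise nonlocality binds repelling LSs into permanent, freely sliding chains of any length when the echoes keep the sign of the tails, and that both sign conditions are needed. The interlacing order of $N$ elements can then store $\log_2(N-1)!$ bits. The thresholds $\varepsilon_0$ and $R_*$ depend on $N$ and have not been optimized, and the noise must be bounded. Phase-invariant LSs, oscillating tails and the delay equation of [2] itself lie outside our assumptions. To the extent that Eq. (6) describes a laser with two feedback loops, it predicts that the phase of the second loop switches the catenanes on and off.

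---

[1] H. L. Frisch and E. Wasserman, J. Am. Chem. Soc. **83**, 3789 (1961).

[2] J. Javaloyes, M. Marconi, and M. Giudici, Phys. Rev. Lett. **119**, 033904 (2017); arXiv:1704.03215.

[3] P. L. Ramazza, S. Ducci, and F. T. Arecchi, Phys. Rev. Lett. **81**, 4128 (1998).

[4] F. Papoff and R. Zambrini, Phys. Rev. Lett. **94**, 243903 (2005).

[5] M. Marconi, J. Javaloyes, S. Barland, S. Balle, and M. Giudici, Nat. Photonics **9**, 450 (2015).

[6] L. Nimmesgern *et al.*, Optica **8**, 1334 (2021).

[7] T. G. Seidel, J. Javaloyes, and S. V. Gurevich, arXiv:2110.08034.

[8] L. Munsberg, J. Javaloyes, and S. V. Gurevich, arXiv:2001.07556.

[9] A. G. Vladimirov, arXiv:2112.05203.

[10] J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).

[11] S.-I. Ei, J. Dyn. Differ. Equ. **14**, 85 (2002).

[12] K. Promislow, SIAM J. Math. Anal. **33**, 1455 (2002).

[13] S. Zelik and A. Mielke, Mem. Am. Math. Soc. **198**, No. 925 (2009).

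[14] S.-I. Ei and H. Ishii, Discrete Contin. Dyn. Syst. B **26**, 173 (2021).

[15] B. Garbin, J. Javaloyes, G. Tissoni, and S. Barland, Nat. Commun. **6**, 5915 (2015).

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chaps. 1 and 5.

[17] D. H. Sattinger, Adv. Math. **22**, 312 (1976).

[18] T. Lam and A. Postnikov, Discrete Comput. Geom. **38**, 453 (2007).
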